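\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb}
\title{On Mahler's spectrum of forms in three or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
  \item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
   \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a real form $F$ in $d$ variables is the set of the minima of $|F|$ on unimodular lattices.
Kotsovolis proved that the spectrum of a nonsingular indefinite binary form of degree at least $3$ is an interval.
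We show that this fails for every $d\ge 3$: in each large even degree there is a nonsingular indefinite form
whose spectrum has an isolated maximum.
On the other hand, the spectrum is an interval for almost all indefinite forms of degree at least $4d^2+3d$,
and for all systems of forms of degree at least $3$ whose zero sets meet transversally along lines.
For every nonsingular indefinite form of degree greater than $d$, it contains an interval starting at $0$.
\end{abstract}

\section{Introduction}

Let $F$ be a real form of degree $k$ in $d$ variables. For a lattice $\Lambda\subset\R^d$ of covolume one, put
$$
m(\Lambda)=\inf\{|F(x)|\colon x\in\Lambda-\{0\}\}.
$$
The set $\Spec(F)$ of all these numbers is called the {\bf spectrum} of $F$.
It has a largest element $M(F)$. The problem of describing it goes back to Mahler's theory of star bodies \cite{mah}.
We call $F$ {\bf isotropic} if it has a real zero other than $0$, and {\bf nonsingular}
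if its gradient has no complex zero other than $0$.

For indefinite binary quadratic forms one obtains the Markoff spectrum.
It contains an interval starting at $0$ (Hall's ray), and its maximum is isolated.
Mordell conjectured that the spectrum of a binary cubic form also has a gap below its maximum,
and Davenport \cite{dav} disproved this.
The binary case was completed by Kotsovolis \cite{kot}. He proved that
\begin{equation}\label{full}
\Spec(F)=[0,M(F)]
\end{equation}
for every nonsingular isotropic binary form of degree $k\ge 3$.

For $d\ge 3$, gaps are known to occur for products of three linear forms and for indefinite quadratic forms
(see \cite{csd,mar}, and \cite{ggsw} for recent work on ternary quadratic forms).
In these cases they are produced by a noncompact group of symmetries.
A nonsingular form of degree $k\ge 3$ has only finitely many linear symmetries.
If moreover $k>d$, the body $\{|F|<1\}$ has finite volume.
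These are the forms that correspond to those of \cite{kot}, and as far as we know
it has remained open whether (\ref{full}) holds for them when $d\ge 3$.
We show that the answer is negative in every dimension.

\begin{thm}\label{t_gap}
Let $d\ge 3$. For every sufficiently large even $k$, there exist a nonsingular indefinite real form $F$
of degree $k$ in $d$ variables and $\delta>0$ such that
$$
m(\Z^d)=1\quad\hbox{and}\quad m(\Lambda)\le 1-\delta\;\;\hbox{for every unimodular lattice }\Lambda\ne\Z^d.
$$
\end{thm}

Thus the phenomenon that Mordell expected does occur, as soon as there are three variables.
The forms that we construct fill a set of positive measure in an affine space
of codimension $O_d(k)$ in the space of all forms of degree $k$.

Our approach comes from Gorodnik's work on Oppenheim-type problems for systems of quadratic forms \cite{gor}.
His idea is that, far from the origin, the small values of a system are governed by the rational
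approximations to its zero lines, in a way determined by the local geometry of the zero set.
For instance, near a line along which the quadrics meet transversally, the size of the system at $x$ is comparable to
$\|x\|$ times the distance from $x$ to the line. Hence the minimum vanishes exactly when
one of these lines is well approximable of order one \cite[Lemma 6 and Theorem 1]{gor}.

We apply this idea to the behaviour of the minimum when the lattice moves.
For Theorem \ref{t_gap} we put into $\{F=0\}$ finitely many lines which lie on the boundary of Gorodnik's condition:
they are quadratic irrational lines in rational planes. We make these planes tangent to $\{F=0\}$ to order $k/2$.
Each line then has approximations with $F(x)=1$ at every scale,
and any small motion of the lattice lowers one of these values by a definite amount.
Conversely, when only boundedly many approximations matter at each scale, we show that there is no gap.

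The remaining results are stated for systems $F=(F_1,\ldots,F_t)$ of forms of the same degree $k$.
We put $|F|=\max_j|F_j|$ and use the definitions above, a zero of $F$ being a common zero of the $F_j$.
Let $\mu$ be the invariant probability measure on the space $\mathcal{X}=\SL(d,\R)/\SL(d,\Z)$
of unimodular lattices, and let $M_0(F)$ be the essential supremum of $m$ with respect to $\mu$.
The next theorem is an analog of Hall's ray.

\begin{thm}\label{t_ray}
Let $F$ be an isotropic system of degree $k$ in $d\ge 3$ variables such that $S=\{|F|<1\}$ has finite volume. Then
$$
[0,M_0(F))\subseteq\Spec(F)\quad\hbox{and}\quad M_0(F)\ge \left(\frac{2\zeta(d)}{\vol S}\right)^{k/d}.
$$
\end{thm}

This applies to all nonsingular isotropic forms with $k>d$, and to the transversal systems of quadratic forms studied in \cite{gor}.
In large degree, the gaps of Theorem \ref{t_gap} are exceptional:

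\begin{thm}\label{t_gen}
Let $d\ge 3$ and $k\ge 4d^2+3d$. Then (\ref{full}) holds for Lebesgue almost every isotropic form of degree $k$ in $d$ variables.
\end{thm}

The real zero set of a binary form is a finite union of lines.
If we keep this feature in higher dimensions, the theorem of Kotsovolis extends without exceptions.

\begin{thm}\label{t_tr}
Let $F$ be an isotropic system of degree $k\ge 3$ in $d\ge 3$ variables.
Suppose that at every real zero other than $0$ the differential of $F$ has rank $d-1$. Then (\ref{full}) holds.
\end{thm}

\begin{remark}
Several ingredients are classical. Lemma \ref{l_iso} adapts the isolation argument for binary quadratic forms,
which is due to Remak (see \cite{cas,csd}).
The uniqueness of the extremal lattice rests on the case of equality in Minkowski's convex body theorem.
Theorem \ref{t_ray} is a Minkowski--Hlawka argument in which one lattice vector is prescribed,
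and the mean value formula it uses is of the type found by Rogers \cite{rog}.
\end{remark}

The theorems are proved in Section 2. Section 3 lists the cases that we have not been able to decide.

\section{Proofs}

Theorem \ref{t_gap} follows from Lemmas \ref{l_conf}--\ref{l_iso} and a random choice of $F$.
Theorem \ref{t_ray} is deduced from Lemma \ref{l_cond}.
Theorems \ref{t_gen} and \ref{t_tr} are obtained from Theorem \ref{t_ray} through the criterion of Lemma \ref{l_crit}.

Throughout, $d\ge 3$, $\|\cdot\|$ is the Euclidean norm, and $\mathfrak{g}$ is the space of real traceless $d\times d$ matrices.
The function $m$ is upper semicontinuous on $\mathcal{X}$, since locally it is an infimum of continuous functions.
As $|F(x)|\ll\|x\|^k$, Mahler's compactness criterion shows that $\{m\ge v\}$ is compact for every $v>0$.
In particular, $M(F)$ is attained.

Put
$$
K=[-1,1]^d,\qquad V=(K\cap\Z^d)-\{0\}.
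$$
Let $W$ be a rational $2$-dimensional subspace of $\R^d$, and let $q$ be a real quadratic form on $\R^d$.
We call the pair $(W,q)$ {\bf golden} if, in some basis of $W\cap\Z^d$, the restriction $q|_W$ equals $a^2+ab-b^2$.
All integral binary forms of discriminant $5$ are equivalent to this one.
For a golden pair, $|q|\ge 1$ on $(W\cap\Z^d)-\{0\}$, and $q|_W$ vanishes on two lines.
These lines are irrational, so they lie in no other rational plane.

\begin{lem}\label{l_conf}
There exist golden pairs $(W_s,q_s)$, $s=1,\ldots,r$, with distinct planes $W_s$, which have the following properties.
Here $E$ is a set that consists of one nonzero vector from each of the $2r$ zero lines of the forms $q_s|_{W_s}$.
\begin{enumerate}
\item[(a)] Either all $q_s$ are equal, or any two of the planes meet only at $0$.
\item[(b)] $|q_s|\le 1/2$ on $K$.
\item[(c)] There are linear forms $\lambda_z$, $z\in E$, with $\lambda_z$ vanishing on the plane $W_s$ that contains $z$,
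such that
\begin{equation}\label{pos}
\min_{z\in E}\lambda_z(Xz)<0\quad\hbox{for every }X\in\mathfrak{g}-\{0\}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We first arrange (a) and (c).
It suffices to choose $\lambda_z$ for $z$ in a subset $E'\subseteq E$ so that the functionals
$f_z(X)=\lambda_z(Xz)$ span $\mathfrak{g}^*$, and still do so when any one of them is removed.
Indeed, each $f_z$ then occurs in a linear relation, so some relation has all its coefficients nonzero.
After rescaling the $\lambda_z$, we have $\sum_z f_z=0$.
If $f_z(X)\ge 0$ for all $z\in E'$, then all these numbers vanish, and $X=0$.
For $z\notin E'$ we put $\lambda_z=0$.

For $d=3$, take all $q_s$ equal to
$$
q=x_1(x_1+x_2+x_3)-x_2^2-3x_2x_3-x_3^2,
$$
and let $W_1,\ldots,W_5$ be the kernels of
$$
x_1,\quad x_2,\quad x_3,\quad x_1+x_2+x_3,\quad 2x_1-x_2-2x_3.
$$
On $W_1$ and $W_4$ the form $q$ equals $-x_2^2-3x_2x_3-x_3^2$.
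On $W_2$, $W_3$ and $W_5$ it equals, respectively,
$$
x_1^2+x_1x_3-x_3^2,\qquad x_1^2+x_1x_2-x_2^2,\qquad -x_1^2+x_1x_3+x_3^2.
$$
In each case the two variables are coordinates on $W_s\cap\Z^3$, and the discriminant is $5$.
For both vectors $z\in E\cap W_s$, let $\lambda_z$ be the linear form defining $W_s$.
The two functionals $f_z$ vanish at $X$ iff $XW_s\subseteq W_s$.
Any three of the five linear forms are independent, so a matrix that preserves four of the planes is scalar.
Hence $E'=E$ has the required property.

For $d\ge 4$, we choose the planes one at a time. Let $X\in\mathfrak{g}-\{0\}$.
The planes that are $X$-invariant, or meet one of the planes already chosen nontrivially,
form a proper Zariski closed subset of the Grassmannian.
Take a rational plane $W$ outside this subset, and a form $q$ for which $(W,q)$ is golden.
The two zero lines span $W$, so $Xz\notin W$ for one of the zero vectors $z$.
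Choose $\lambda_z$ vanishing on $W$ with $\lambda_z(Xz)\ne 0$.
Taking each time an $X$ annihilated by the previous functionals, we get a basis of $\mathfrak{g}^*$ in $d^2-1$ steps.
We repeat the procedure with new planes to get a second basis. The union of the two bases has the required property.

It remains to arrange (b). For a positive integer $N$, define an integral matrix $A$ by
$$
Ay=Ny-(y_2,\ldots,y_d,2y_1).
$$
Let $L_s$ be a nonzero integral linear form vanishing on $W_s$, and put $P_s(T)=L_s(1,T,\ldots,T^{d-1})$.
This polynomial is coprime to the irreducible polynomial $T^d-2$.
Hence the ideal that they generate in $\Z[T]$ contains a nonzero integer $R_s$.
Take $N$ large, odd, and divisible by all odd prime factors of $R_1\cdots R_r$.
Then $N^d-2$ is coprime to every $R_s$.

Suppose that $p$ is a prime and that $y\in W_s\cap\Z^d$ satisfies $Ay\equiv 0$ and $y\not\equiv 0\pmod p$.
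Then $y\equiv y_1(1,N,\ldots,N^{d-1})$ with $y_1\not\equiv 0$, and $N^d\equiv 2$.
It follows that $p$ divides both $P_s(N)$ and $N^d-2$, hence also $R_s$. This is impossible.
Therefore
$$
A(W_s\cap\Z^d)=AW_s\cap\Z^d,
$$
and the pairs $(AW_s,q_s\circ A^{-1})$ are golden.
They satisfy (a), and they satisfy (c) with the vectors $Az$ and the forms $\lambda_z\circ A^{-1}$.
Since $\|A^{-1}\|\to 0$ as $N\to\infty$, they satisfy (b) for large $N$.
\end{proof}

We fix these data until the end of the proof of Theorem \ref{t_gap}.
By (b), none of the planes $W_s$ contains a point of $V$.

\begin{lem}\label{l_peak}
There exists $c>0$ such that, for every sufficiently large even $k$, there is a form $F_0$ of degree $k$ with the following properties.
\begin{enumerate}
\item[(i)] $F_0-q_s^{k/2}$ and its differential vanish on $W_s$, for $s=1,\ldots,r$.
\item[(ii)] $F_0=1$ on $V$.
\item[(iii)] $|F_0(x)|\le 1-c\dist(x,V)^2$ for all $x\in K$.
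\end{enumerate}
\end{lem}

\begin{proof}
For $v\in V$, put
$$
\psi_v(x)=\frac{\langle v,x\rangle^2}{\|v\|^4}-\frac1d\sum_{i\colon v_i=0}x_i^2.
$$
Then $\psi_v(\pm v)=1$, and $|\psi_v|<1$ on $K-\{\pm v\}$. For $x\in K$ near $v$,
\begin{equation}\label{peak}
0<\psi_v(x)\le 1-\|x-v\|^2/d.
\end{equation}

We form a list of pairs $(Y_i,Q_i)$, each consisting of a union of subspaces and a quadratic form.
It contains $(\R v,\psi_v)$ for each pair $\pm v$ in $V$.
It also contains the single pair $(\bigcup_s W_s,q_1)$ if all $q_s$ are equal,
and the pairs $(W_s,q_s)$ otherwise.
Let $I_i$ be the ideal of $Y_i$. No two of these ideals have a common complex zero other than $0$.
By the Nullstellensatz, there is an even number $l$ such that for each $i$ the ideal $I_i^2+\prod_{j\ne i}I_j^2$
contains all forms of degree $l$. Hence there are forms $p_i$ of degree $l$ with
$$
p_i-Q_i^{l/2}\in I_i^2,\qquad p_i\in I_j^2\;\;\hbox{for }j\ne i.
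$$
Put $n=(k-l)/2$ and
$$
F_0=\sum_i p_iQ_i^{\,n}.
$$
Then $F_0-Q_i^{k/2}\in I_i^2$ for every $i$. This gives (i) and (ii).

To prove (iii), let $v\in V$, $x\in K$, and $\rho=\|x-v\|$.
For small $\rho$, by (\ref{peak}), the term of $F_0$ that corresponds to $v$ has absolute value at most
$$
(1+C\rho^2)(1-\rho^2/d)^n,
$$
where $C$ is independent of $n$. Fix $n_0\ge (C+3)d$.
There is $\rho_0>0$ such that this bound is at most $1-2\rho^2$ for $n=n_0$ and $\rho\le\rho_0$, and hence for all $n\ge n_0$.
If $\rho_0$ is small enough, each of the other terms is $O(\rho^2\vartheta^n)$ for $\rho\le\rho_0$, with a fixed $\vartheta<1$.
Thus $|F_0(x)|\le 1-\rho^2$ for $\rho\le\rho_0$ and large $n$.
On the part of $K$ where $\dist(x,V)\ge\rho_0$, all $|Q_i|$ are bounded by a constant less than $1$.
So $|F_0|\le 1/2$ there for large $n$. This proves (iii).
\end{proof}

The next lemma is the source of the gap. We write $\varphi=(1+\sqrt5)/2$.

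\begin{lem}\label{l_iso}
Let $F$ be a form of even degree $k$ such that $F=q_s^{k/2}$ on $W_s$ for all $s$.
Suppose that (\ref{pos}) holds with the differentials $dF_z$ in place of $\lambda_z$. Then
$$
m(g\Z^d)\le 1-\varphi^{-2k}/4
$$
for all $g\ne 1$ in a neighborhood of the identity in $\SL(d,\R)$.
\end{lem}

\begin{proof}
The substitution $(a,b)\mapsto(a+b,a+2b)$ preserves $a^2+ab-b^2$.
Its eigenvalues are $\varphi^{\pm2}$, and its eigenlines are the zero lines of this form.
Apply its positive or negative powers to $\pm(1,0)$.
For every $z\in E$, this gives vectors $x_j\in\Z^d$, $j\ge 0$, such that
$$
F(x_j)=1,\qquad x_j=\tau_jz+O(\tau_j^{-1}),\qquad \tau_j=\tau_0\varphi^{2j}>0.
$$

Let $g=\exp X$, where $X\in\mathfrak{g}$ is small and nonzero.
For $z\in E$ we have $F(gz)=dF_z(Xz)+O(\|X\|^2)$.
By (\ref{pos}) and compactness of the unit sphere of $\mathfrak{g}$, there is $z\in E$ for which
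$$
\theta=-F(gz)\quad\hbox{is positive and}\quad \theta\asymp\|X\|.
$$
The form $F\circ g-F$ has coefficients $O(\|X\|)$, and its value at $z$ is $-\theta$.
Therefore, along the sequence attached to $z$,
$$
F(gx_j)=1-\tau_j^k\theta\left(1+O(\tau_j^{-2})\right).
$$
Choose $j$ with $\varphi^{-2k}/2<\tau_j^k\theta\le 1/2$.
As $X\to 0$, this $j$ tends to infinity, so the last factor lies between $1/2$ and $3/2$.
We get $1/4\le F(gx_j)\le 1-\varphi^{-2k}/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_gap}]
Let $k$ be large and even, and let $F_0$ and $c$ be as in Lemma \ref{l_peak}.
Denote by $\mathcal{G}$ the space of real forms of degree $k$ which vanish on every $W_s$ and
vanish together with their differential on $V$. Its codimension is $O_d(k)$.
We look for $F$ in the affine space $\mathcal{A}=F_0+\mathcal{G}$.
Every $F\in\mathcal{A}$ equals $q_s^{k/2}$ on $W_s$ and equals $1$ on $V$.

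First, we show that the differentials $dG_z$, $z\in E$, of a form $G\in\mathcal{G}$ can be prescribed independently,
subject only to vanishing on the plane that contains $z$.
Let $z\in E\cap W_s$, and let $\lambda$ be a linear form vanishing on $W_s$.
For each of the other planes, each line $\R v$ with $v\in V$, and each line $\R z'$ with $z'\in E-\{z\}$,
choose a linear form that vanishes on it but not at $z$.
Multiply $\lambda$ by the squares of all these forms and by a suitable power of $\langle z,\cdot\rangle$.
The product belongs to $\mathcal{G}$. Its differential is a nonzero multiple of $\lambda$ at $z$,
and is zero at the other points of $E$. This proves the claim.
Note also that $d(F_0)_z=0$ for $z\in E$, by Lemma \ref{l_peak}(i).

Next, we show that almost every $F\in\mathcal{A}$ is nonsingular.
Consider the complex linear system spanned by $F_0$ and $\mathcal{G}$.
A point outside the complexifications of the planes $W_s$ and the lines $\R v$ is not a base point,
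as a similar product of linear forms shows.
On these planes and lines, $F_0$ vanishes only at the multiples of the points of $E$.
So the base locus in projective space consists of the points of $E$.
By Bertini's theorem \cite[III.10.9]{har}, a general member of the system is smooth away from the base locus.
By the previous paragraph, it is also smooth at the points of $E$.
Thus the discriminant does not vanish identically on the complexification of $\mathcal{A}$,
and hence not on $\mathcal{A}$ either.

We now find a subset of $\mathcal{A}$ of positive measure whose members satisfy
\begin{align}
&|F(x)|<1\quad\hbox{for }x\in K-V,\label{c1}\\
&|F(x)|\ge 1\quad\hbox{for }x\in\Z^d-\{0\},\label{c2}
\end{align}
and the hypothesis of Lemma \ref{l_iso}.
For each plane $W_s$ and each line $\R v$, take a sum of squares of integral linear forms that has this subspace as its real zero set.
Let $h$ be the product of these sums, let $l$ be its degree, and put
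$$
H(x)=h(x)\left(x_1^{k-l}+\cdots+x_d^{k-l}\right).
$$
Then $H\in\mathcal{G}$, and $dH_z=0$ for $z\in E$.
Moreover $|H(x)|\le C_0\dist(x,V)^2$ on $K$, with $C_0$ independent of $k$. Put $t_0=c/(3C_0)$.

Condition (\ref{pos}) is open and invariant under multiplication by positive numbers.
Hence there is a nonempty open set $\mathcal{U}\subset\mathcal{G}$ such that, for $G\in\mathcal{U}$,
the differentials $dG_z$ satisfy (\ref{pos}), and $|G(x)|\le (c/3)\dist(x,V)^2$ on $K$.
For $G\in\mathcal{U}$ and $0\le t\le t_0$, the form
$$
F=F_0+G+tH
$$
satisfies (\ref{c1}) and the hypothesis of Lemma \ref{l_iso}.

Let $x\in\Z^d-\{0\}$. If $h(x)=0$, then $x$ lies in some $W_s$ or is an integral multiple of a point of $V$,
so $|F(x)|\ge 1$. Otherwise $\|x\|_\infty\ge 2$ and $H(x)\ge\|x\|_\infty^{k-l}$.
Therefore, for fixed $G$, the set of $t$ for which (\ref{c2}) fails has measure at most
$$
\sum_{x\in\Z^d,\ \|x\|_\infty\ge 2}2\|x\|_\infty^{\,l-k}.
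$$
This is less than $t_0$ when $k$ is large. By Fubini's theorem, we obtain the required set of positive measure.
Fix a nonsingular $F$ in it. It is indefinite, because it vanishes at the points of $E$ with nonzero differential.
By (\ref{c2}) and Lemma \ref{l_peak}(ii), $m(\Z^d)=1$.

Suppose that $\Lambda\in\mathcal{X}$ and $m(\Lambda)\ge 1$.
By (\ref{c1}), $\Lambda\cap K\subseteq V\cup\{0\}$.
So the closed cubes $x+\frac12K$, $x\in\Lambda$, have disjoint interiors.
Their volume equals the covolume of $\Lambda$, so they cover $\R^d$.
Two of them meet iff the difference of their centers lies in $K$.
Since $\R^d$ is connected, $\Lambda$ is generated by $\Lambda\cap K$.
Hence $\Lambda\subseteq\Z^d$, and comparing covolumes gives $\Lambda=\Z^d$.

By Lemma \ref{l_iso}, there is an open neighborhood $\mathcal{N}$ of $\Z^d$ in $\mathcal{X}$
such that $m\le 1-\varphi^{-2k}/4$ at all points of $\mathcal{N}$ other than $\Z^d$.
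The set $\{m\ge 1/2\}-\mathcal{N}$ is compact.
If it is nonempty, the upper semicontinuous function $m$ attains a maximum on it,
and we have just seen that this maximum is less than $1$. The theorem follows.
\end{proof}

The proof of Theorem \ref{t_ray} uses two known results.
The first is Siegel's formula \cite{sie}: for $n\ge 2$ and a Borel function $f\ge 0$ on $\R^n$,
the mean of $\sum_{x\in\Lambda-\{0\}}f(x)$ over unimodular lattices is $\int f$.
If the sum is restricted to primitive vectors, the mean is $\zeta(n)^{-1}\int f$.

The second is the equidistribution of expanding horospheres \cite[Proposition 2.2.1]{km}.
For $T>0$ and a row vector $b\in\R^{d-1}$, put
$$
a_T=\begin{pmatrix}T&0\\0&T^{-1/(d-1)}I\end{pmatrix},\qquad u(b)=\begin{pmatrix}1&b\\0&I\end{pmatrix}.
$$
If $\Lambda\in\mathcal{X}$ is fixed and $b$ is uniformly distributed in a parallelepiped,
then the distribution of $a_Tu(b)\Lambda$ converges weakly to $\mu$ as $T\to\infty$.

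\begin{lem}\label{l_cond}
For every $y\in\R^d-\{0\}$ there is a probability measure $\nu_y$ on $\mathcal{X}$,
concentrated on the lattices that contain $y$ as a primitive vector, with the following properties.
\begin{enumerate}
\item[(i)] For every Borel set $B\subseteq\R^d$, the $\nu_y$-mean of the number of points of $\Lambda$ in $B-\R y$ is $\vol B$.
\item[(ii)] $\nu_y$ converges weakly to $\mu$ as $\|y\|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\|y\|$, and let $\kappa$ be a rotation that takes $(T,0,\ldots,0)$ to $y$.
Define $\nu_y$ as the distribution of
$$
\kappa a_T\begin{pmatrix}1&b\\0&A\end{pmatrix}\Z^d,
$$
where $b$ is uniform in $[0,1)^{d-1}$, and $A$ is independent of $b$ and Haar distributed
in a fundamental domain for $\SL(d-1,\R)/\SL(d-1,\Z)$.

Since $\kappa a_T$ preserves volume, it is enough to prove (i) when $\kappa a_T=1$.
The lattice points outside $\R y$ are then $(j+bx',Ax')$ with $j\in\Z$ and $x'\in\Z^{d-1}-\{0\}$.
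The number $bx'$ is uniformly distributed modulo $1$.
So summing over $j$ and averaging over $b$ gives the length of the fiber of $B$ over $Ax'$.
Now (i) follows from Siegel's formula in dimension $d-1\ge 2$.

The block matrix above equals $u(bA^{-1})\operatorname{diag}(1,A)$.
For $\kappa=1$, (ii) follows by applying the equidistribution theorem for each $A$ and using dominated convergence.
The convergence is uniform in $\kappa$, because the rotations form a compact group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_ray}]
By Siegel's formula, the mean number of pairs $\pm x$ of primitive vectors with $|F(x)|<v$ is $v^{d/k}\vol S/(2\zeta(d))$.
If this is less than $1$, then $\mu\{m\ge v\}>0$. This proves the bound for $M_0(F)$.

Let $0\le w<v<M_0(F)$, and put $p=\mu\{m>v\}>0$. Choose $R$ so large that the set
$$
B=\{x\colon \|x\|>R,\ |F(x)|\le v\}
$$
has volume less than $p/2$.
Let $\mathcal{O}$ be the set of lattices that have no nonzero point $x$ with $\|x\|\le R$ and $|F(x)|\le v$.
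It is open, and $\mu(\mathcal{O})\ge p$.

The system $F$ is isotropic and not identically zero, and spheres are connected.
So on every large sphere there is a point $y$ with $|F(y)|=w$.
By Lemma \ref{l_cond}(ii), we can choose such a $y$ with $\nu_y(\mathcal{O})>p/2$.
By Lemma \ref{l_cond}(i), the lattices that meet $B-\R y$ have $\nu_y$-measure less than $p/2$.
Hence some lattice $\Lambda$ contains $y$ as a primitive vector and satisfies $|F(x)|>v$ for all $x\in\Lambda-\R y$.
For this lattice, $m(\Lambda)=w$.
\end{proof}

We turn to Theorems \ref{t_gen} and \ref{t_tr}.
Let $F$ be an isotropic system whose differential has rank at least $e$ at every real zero other than $0$, where $ke>d$.
We take $e=1$ for Theorem \ref{t_gen} and $e=d-1$ for Theorem \ref{t_tr}.
The part of the unit sphere where $|F|<s$ has measure $O(s^e)$.
So $|F|^{-d/k}$ is integrable over the sphere, which means that $\{|F|<1\}$ has finite volume.
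Thus Theorem \ref{t_ray} applies, and it remains to show that $M_0(F)=M(F)$.

Fix $g_0\in\SL(d,\R)$ with $m(g_0\Z^d)=M(F)$, and let $0<v<M(F)$.
For a primitive vector $x\in\Z^d$ and small $\eta>0$, denote by $\beta(x,\eta)$ the proportion of the ball
$\{X\in\mathfrak{g}\colon\|X\|\le\eta\}$ on which
$$
|F(\exp(X)g_0x)|<v.
$$
With implied constants depending only on $F$, $g_0$ and $v$, we have
\begin{equation}\label{b1}
\beta(x,\eta)\ll(\eta\|x\|^k)^{-e}.
\end{equation}
Indeed, if $y$ is a unit vector with $F(y)=0$, then $\mathfrak{g}y=\R^d$.
So $e$ of the components of $X\mapsto F(\exp(X)y)$ form part of a coordinate system near $X=0$.
By compactness, this holds uniformly for the unit vectors $y$ near the zero set,
while for the other unit vectors $|F(\exp(X)y)|$ is bounded below.
Hence, for all unit vectors $y$ and all $s>0$, the inequality $|F(\exp(X)y)|<s$ holds on a proportion $O((s/\eta)^e)$ of the ball.
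Taking $y=g_0x/\|g_0x\|$ gives (\ref{b1}).

Also, $|F(g_0x)|\ge M(F)>v$, and $\exp X$ changes $F(g_0x)$ by $O(\eta\|x\|^k)$. Therefore
\begin{equation}\label{b2}
\beta(x,\eta)>0\quad\hbox{implies}\quad \eta\|x\|^k\gg 1\;\;\hbox{and}\;\;|F(g_0x)|\ll\eta\|x\|^k.
\end{equation}

\begin{lem}\label{l_crit}
Suppose that for every $v\in(0,M(F))$ there is $J\ge 1$ with the following property.
For every $L>1$, there exist arbitrarily small $\eta_0>0$ and a set $\mathcal{E}$ of at most $J$ primitive vectors such that
$$
\sum_{x\notin\mathcal{E}}\beta(x,\eta)\le\frac12\quad\hbox{for all }\eta\in[\eta_0/L,\eta_0],
$$
the sum being over primitive vectors. Then (\ref{full}) holds.
\end{lem}

\begin{proof}
By (\ref{b1}) and (\ref{b2}), there are $0<a<b$ such that $\beta(x,\eta)\le 1/(4J)$ unless $a\le\eta\|x\|^k\le b$.
Take $L>(b/a)^J$. On the logarithmic scale, the intervals $[a\|x\|^{-k},b\|x\|^{-k}]$, $x\in\mathcal{E}$,
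have total length less than $\log L$. So some $\eta\in[\eta_0/L,\eta_0]$ lies in none of them.
For this $\eta$, the sum of $\beta(x,\eta)$ over all primitive $x$ is at most $3/4$.
Thus $m(\exp(X)g_0\Z^d)\ge v$ for a set of $X$ of positive measure, and $M_0(F)\ge v$.
Since $v$ is arbitrary, $M_0(F)=M(F)$, and (\ref{full}) follows from Theorem \ref{t_ray}.
\end{proof}

Below we use the following fact: two distinct lines spanned by integral vectors of norm at most $T$
make an angle of at least $T^{-2}$.

\begin{proof}[Proof of Theorem \ref{t_tr}]
By the inverse function theorem and compactness, $F$ has finitely many zero lines,
and on the unit sphere $|F|$ is comparable to the distance to their union.
(For quadratic forms this is the estimate of \cite[Lemma 6]{gor}.)
Call a primitive vector $x$ {\bf relevant} if $\beta(x,\eta)>0$ for some $\eta\le\eta_0$.
By (\ref{b2}), $g_0x$ then makes an angle $O(\eta_0)$ with one of the zero lines.
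So the number of relevant vectors of norm at most $T$ is
$$
O\left(1+(\eta_0T^2)^{d-1}\right).
$$
Let $\mathcal{E}$ be the set of relevant vectors of norm at most $\eta_0^{-1/2}$.
Its size is bounded independently of $\eta_0$ and $L$.
For $\eta\in[\eta_0/L,\eta_0]$, we apply (\ref{b1}) with $e=d-1$ and sum over $T=2^j\eta_0^{-1/2}$, $j\ge 0$:
$$
\sum_{x\notin\mathcal{E}}\beta(x,\eta)\ll\sum_T\left(\frac{\eta_0T^2}{\eta T^k}\right)^{d-1}
\ll L^{d-1}\eta_0^{(k-2)(d-1)/2}.
$$
As $k\ge 3$, this tends to $0$ with $\eta_0$, and Lemma \ref{l_crit} applies.
\end{proof}

For a single form the zero lines come in a continuous family, and the count of relevant vectors is supplied by the next lemma.
Its conclusion holds for all $g$ at once. This is needed because $g_0$ depends on $F$.

\begin{lem}\label{l_few}
Let $k\ge 4d^2+3d$ and $J=2(d^2-1)$. Almost every form $F$ of degree $k$ has the following property.
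For every $g\in\SL(d,\R)$ and all sufficiently large $T\in\{2,4,8,\ldots\}$, the vectors $x\in\Z^d-\{0\}$ with
$$
\|x\|\le T\quad\hbox{and}\quad |F(gx)|\le T^{d+1-k}\|x\|^k
$$
lie on fewer than $J$ lines through the origin.
\end{lem}

\begin{proof}
We may restrict $F$ to a ball $\mathcal{B}$ in the space of forms, and $g$ to a compact set $\Omega$.
Put $\theta=T^{d+1-k}$, and choose a $\theta$-dense subset of $\Omega$ with $O(\theta^{-(d^2-1)})=O(\theta^{-J/2})$ points.
Suppose that the conclusion fails for $F$, $T$ and some element of $\Omega$.
Then there are a point $g$ of this subset and pairwise nonproportional integral vectors $x_1,\ldots,x_J$
of norm at most $T$ such that
\begin{equation}\label{small}
|F(y_i)|\ll\theta,\qquad y_i=gx_i/\|gx_i\|,\quad i=1,\ldots,J.
\end{equation}

Fix $g$ and $x_1,\ldots,x_J$. For $j<i$, choose a linear form $\ell_{ij}$ of norm one with
$\ell_{ij}(y_j)=0$ and $|\ell_{ij}(y_i)|\gg T^{-2}$. The forms
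$$
P_i=\langle y_i,\cdot\rangle^{k-i+1}\prod_{j<i}\ell_{ij},\qquad i=1,\ldots,J,
$$
have degree $k$ and bounded coefficients.
The matrix $(P_i(y_j))$ is triangular, and its determinant has absolute value $\gg T^{-J(J-1)}$.
So, for any form $F'$, the set of $t\in[0,1]^J$ for which $F'+\sum_it_iP_i$ satisfies (\ref{small})
has measure $O(\theta^JT^{J(J-1)})$.
Integrating over $F'$ in a fixed ball larger than $\mathcal{B}$, we obtain the same bound for the measure
of the set of $F\in\mathcal{B}$ that satisfy (\ref{small}).

There are $O(T^{dJ})$ choices of $x_1,\ldots,x_J$. Hence the measure of the set of $F\in\mathcal{B}$
for which the conclusion fails at $T$ is
$$
\ll\theta^{J/2}\,T^{J(d+J-1)}=T^{(4d^2+3d-5-k)J/2}.
$$
This is summable over the powers of $2$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_gen}]
Almost every form is nonsingular and has the property stated in Lemma \ref{l_few}. Let $F$ be such a form, and suppose that it is isotropic.
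Given $v$ and $L$, take a large power of two $T$, and put $\eta_0=T^{d+1/2-k}$.
Let $\mathcal{E}$ be the set of primitive $x$ with $\|x\|\le T$ such that $\beta(x,\eta)>0$ for some $\eta\le\eta_0$.
By (\ref{b2}), every $x\in\mathcal{E}$ satisfies $|F(g_0x)|\le T^{d+1-k}\|x\|^k$ when $T$ is large.
So $\mathcal{E}$ has fewer than $4(d^2-1)$ elements.
For $\eta\in[\eta_0/L,\eta_0]$, (\ref{b1}) with $e=1$ gives
$$
\sum_{x\notin\mathcal{E}}\beta(x,\eta)\ll\frac{L}{\eta_0}\sum_{\|x\|>T}\|x\|^{-k}\ll LT^{-1/2}.
$$
This is less than $1/2$ for large $T$, and Lemma \ref{l_crit} applies.
\end{proof}

\section{Open Problems}

Theorems \ref{t_gap} and \ref{t_gen} concern forms whose degree is large compared with the number of variables,
while Theorem \ref{t_ray} needs only $k>d$.
The bound $4d^2+3d$ comes from the interpolation in Lemma \ref{l_few}, and we do not expect it to be sharp.

\begin{con}\label{conj}
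For $k>d\ge 3$, almost every isotropic form of degree $k$ in $d$ variables satisfies (\ref{full}).
\end{con}

By Theorem \ref{t_ray}, it would be enough to show that $M_0(F)=M(F)$ for almost all such $F$.
The following questions are also left open.
\begin{enumerate}
\item Our construction requires an even degree, since $F$ restricts to a power of a quadratic form on the planes $W_s$.
Are there nonsingular forms of odd degree $k>d$ whose spectrum has a gap? Is there such a ternary quartic form?

\item For $k=2$, the sum in the proof of Theorem \ref{t_tr} does not tend to $0$,
because a zero line may have relevant approximations at every scale.
Can the spectrum of a transversal system of quadratic forms, as in \cite[Theorem 1]{gor}, have a gap?

\item For a nonsingular isotropic form with $k>d$, all gaps lie between $M_0(F)$ and $M(F)$.
Can there be infinitely many of them? Is the spectrum always closed?
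\end{enumerate}

\end{document}
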